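\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=26mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\dD}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title[The collisionless time scale of mean-field maps]{The collisionless time scale of deterministic mean-field maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

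\begin{document}

\begin{abstract}
A deterministic mean-field system of $N$ particles is expected to remain collisionless until times of order $N$: each particle should move like a test particle in the collective field. We prove this for all discrete-time systems whose particles have independent random masses, with a nondegenerate continuous law, and interact through finitely many mean-field observables. This class contains periodically kicked Hamiltonian systems, particle-mesh schemes for the Vlasov--Poisson equation and globally coupled maps. There is no noise, and no regularity, stability or hyperbolicity is assumed. With $M$ observables and $T$ steps, removing one particle changes the joint law of all trajectories by $O((MT/N)^\gamma)$ in total variation, for every $\gamma<1/2$. We deduce conditional propagation of chaos and the Casimir inequalities for $T=o(N/M)$, and we show that the order $N$ is optimal. A polynomially small spread of the masses is enough for $MT=o(N/\log N)$. With exactly equal masses, the conclusion can fail for a smooth map at time $O(\sqrt N)$.
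\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

This paper concerns the time during which a deterministic particle system with mean-field interaction remains collisionless. We study $N$ particles with masses $m_1,\dots,m_N$ and states $z_1(t),\dots,z_N(t)$ in a standard Borel space $\cX$, which evolve according to
\begin{equation}\label{System}
\left\{
\begin{aligned}
&z_i(t+1)=\Phi_t\big(z_i(t),u(t)\big),\qquad z_i(0)=z_i^0,\\
&u(t)=\frac1N\sum_{j=1}^N m_j\,g_t\big(z_j(t)\big),
\end{aligned}
\right.
\qquad t=0,1,2,\dots
\end{equation}
Here $g_t:\cX\to\R^M$ and $\Phi_t:\cX\times\R^M\to\cX$ are Borel maps, and $u(t)$ is the collective field. As in gravitation, the mass of a particle determines the field that it creates, but not its response to a given field. Throughout the paper,
\begin{equation}\label{hyp:f0}
Z=(z_1^0,\dots,z_N^0)\ \text{has law }(f^0)^{\otimes N}\text{ and is independent of the masses}.
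\end{equation}
Once the masses and the initial states have been drawn, the evolution is deterministic.

Several classical models have this form. Let $V$ be an even trigonometric polynomial on $\T^d$ and let $h>0$. The Newtonian system with periodic kicks
\begin{equation}\label{kicked}
v_i'=v_i-\frac hN\sum_{j=1}^N m_j\nabla V(x_i-x_j),\qquad x_i'=x_i+h\,v_i',
\end{equation}
is an instance of \eqref{System}, in which $g_t$ lists the Fourier modes present in $V$. For $V=\pm\cos$ it is a system of coupled standard maps \cite{KK}, and also the leapfrog discretization of the Hamiltonian mean-field model \cite{AR}. In a particle-mesh scheme for the Vlasov--Poisson equation \cite{HE}, $u(t)$ is the mass assigned to the $M$ nodes of the grid, and $\Phi_t$ consists of a Poisson solver, a kick and a drift. Finally, Kaneko's globally coupled maps \cite{Kan} correspond to $g_t=S$ and $\Phi_t(z,u)=(1-\varepsilon)S(z)+\varepsilon u$, where $S$ is, for instance, a logistic map.

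Given a field history $u=(u(0),\dots,u(T-1))$, a test particle started at $z$ is located at time $t\le T$ at
\[
\Psi^u_t(z)=\Phi_{t-1}\big(\cdot,u(t-1)\big)\circ\dots\circ\Phi_0\big(\cdot,u(0)\big)(z).
\]
We write $\Psi^u=(\Psi_0^u,\dots,\Psi^u_T)$ for its path, and we set
\begin{equation}\label{def:F}
F^u=(\Psi^u)_\#f^0,\qquad f^u_t=(\Psi_t^u)_\#f^0 .
\end{equation}
The system is \emph{collisionless} up to time $T$ if, given the field that they actually produce, a few tagged particles are close to independent test particles:
\begin{equation}\label{CondChaos}
\cL\big(z_1[0,T],\dots,z_k[0,T]\,\big|\,u\big)\approx (F^u)^{\otimes k}.
\end{equation}
We refer to \eqref{CondChaos} as conditional propagation of chaos. The conditioning is needed on long times because an instability of the limit equation can make $u$ macroscopically random. When the maps $\Phi_t(\cdot,u)$ preserve volume, \eqref{CondChaos} implies that the particles obey the constraints of Liouville's theorem in the one-particle phase space \cite{THL}. These constraints keep long-range systems in non-thermal quasi-stationary states. Physics predicts that they persist for times at least of order $N$, at which two-body relaxation sets in \cite{Yam,CDR}. Likewise, the collision time measured in particle-mesh simulations is proportional to the number of particles per cell \cite{Hoc}.

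Let us recall what is known. For Lipschitz interactions, the estimates of Braun and Hepp \cite{BH} and of Dobrushin \cite{Dob}, which adapt directly to discrete time, give the mean-field limit up to times of order $\log N$. For convergence to the deterministic limit this cannot be improved near unstable states \cite{HKN}. For the three-dimensional Coulomb and Newton forces, He and Lin \cite{HL1,HL2} recently proved the limit on a short time interval independent of $N$.

Longer times have been reached near stable equilibria, in continuous time. Caglioti and Rousset \cite{CR} showed that certain homogeneous steady states persist up to times of order $N^{1/8}$. Duerinckx and Saint-Raymond \cite{DSR} identified the Lenard--Balescu correction on times that are a small power of $N$. Times of order $N$ have been treated in simplified models, namely a truncated hierarchy \cite{DLB} and a tagged particle in a free gas \cite{BLB}.

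For globally coupled maps, the description by a self-consistent transfer operator goes back to the discussion of the law of large numbers in \cite{Kan,PK}. The rigorous long-time theory relies on expansion or hyperbolicity of the site map; see \cite{Kel} and the review \cite{Tan}. To our knowledge, \eqref{CondChaos} was not known on times comparable to $N$ for \eqref{kicked}, for particle-mesh schemes or for coupled logistic maps. The obstacle is sensitivity to initial data. The influence of one particle on the others may be amplified to order one within a time $\log N$, so that trajectories with and without this particle cannot be compared directly.

We prove \eqref{CondChaos} for $T=o(N/M)$ and for every system of the form \eqref{System}, provided that the masses are drawn from a nondegenerate continuous law. The constants depend on this law only. We compensate the removal of a particle \emph{exactly} by a small change of the other masses, so that no trajectory is modified and no error can be amplified. This change of masses depends on the whole evolution and need not be continuous, but causality forces it to preserve Lebesgue measure.

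Two restrictions should be stated at the outset. First, we use that the field history consists of $MT\ll N$ real numbers. We therefore do not settle the corresponding problem for continuous-time flows or for interactions of infinite rank. Second, our results do not cover equal masses. At this level of generality they are false for equal masses, even for smooth maps.

Section \ref{sec:2} contains the statements. Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{sec:3}, and their consequences for conservative systems in Section \ref{sec:4}. Section \ref{sec:5} gives the two counterexamples. Appendix \ref{app:A} proves the change of variables on which both theorems rest, and Appendix \ref{app:B} constructs the reference densities used for Theorem \ref{th:1}.

\section{Main results}\label{sec:2}

We use two sets of assumptions on the masses. In the first, they are independent with a common law $\nu$ such that
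\begin{equation}\label{hyp:m1}
\int_\R m^2\,\nu(\dD m)<\infty,\qquad \nu(\dD m)\ge c\,\one_I(m)\,\dD m,
\end{equation}
for some $c>0$ and some nonempty bounded open interval $I$. In the second, they are independent and, for some $b,\sigma>0$,
\begin{equation}\label{hyp:m2}
|m_j|\le b\quad\text{and}\quad m_j\text{ has a density bounded by }1/\sigma,\qquad 1\le j\le N .
\end{equation}
Masses of both signs are allowed, as is natural for circulations of vortices.

We write $\TV(P,Q)=\sup_B|P(B)-Q(B)|$. We denote by $u$ the field history of \eqref{System} over $T$ steps, and by $u^{[k]}$ the history obtained when $m_1,\dots,m_k$ are replaced by $0$. For a bounded Borel function $\varphi$ on $\cX^{T+1}$, the discrepancy between the particles and the test particles is
\begin{equation}\label{def:D}
D_N(\varphi)=\frac1N\sum_{j=1}^N m_j\Big(\varphi\big(z_j[0,T]\big)-\int\varphi\,\dD F^u\Big).
\end{equation}

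\begin{theorem}\label{th:1}
Assume \eqref{hyp:f0} and \eqref{hyp:m1}, and let $0<\gamma<1/2$. There is a constant $C$, depending only on $\nu$ and $\gamma$, such that for all $N,M,T\ge1$, all $1\le k\le N$ and every system \eqref{System},
\begin{equation}\label{est:removal}
\TV\Big(\cL(Z,u),\,\cL\big(Z,u^{[k]}\big)\Big)\le Ck\Big(\frac{MT}N\Big)^\gamma
\end{equation}
and
\begin{equation}\label{est:chaos}
\TV\Big(\cL\big(u,z_1[0,T],\dots,z_k[0,T]\big),\ \cL(u)\otimes(F^u)^{\otimes k}\Big)\le Ck\Big(\frac{MT}N\Big)^\gamma .
\end{equation}
Moreover, for every Borel function $\varphi$ with $|\varphi|\le1$,
\begin{equation}\label{est:LLN}
\E\,|D_N(\varphi)|\le C\Big(\frac{MT}N\Big)^\gamma .
\end{equation}
If $\nu$ dominates a positive multiple of a nondegenerate Gaussian law, one may take $\gamma=1/2$.
\end{theorem}

In \eqref{est:chaos}, the second law is obtained by drawing $u$ and then $k$ independent paths with law $F^u$. The pair $(Z,u)$ determines all the trajectories. Thus \eqref{est:removal} says that an observer who sees every trajectory with infinite precision, but does not know the masses, cannot tell whether a given particle contributes to the field.

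The space $\cX$, the law $f^0$ and the maps may all depend on $N$. For a particle-mesh scheme, $N/M$ is the number of particles per cell, so the theorem proves a lower bound on the collision time, counted in steps, with the scaling observed in \cite{Hoc}. When $g_t$ is bounded, \eqref{est:LLN} applied to its components also shows that $(f_t^u)$ is an orbit of the self-consistent transfer operator up to a small error in each component of the field.

Our second result loses a logarithm in the time scale. In exchange, it gives exponential concentration and allows masses that are almost equal.

\begin{theorem}\label{th:2}
Assume \eqref{hyp:f0} and \eqref{hyp:m2}. For every system \eqref{System}, every Borel function $\varphi$ with $|\varphi|\le1$ and every $\eta>0$,
\begin{equation}\label{est:exp}
\Pb\Big(|D_N(\varphi)|\ge\eta+\frac{2bMT}N\Big)\le2\Big(1+\frac{2bN^2}\sigma\Big)^{MT}\exp\Big(-\frac{N\eta^2}{2b^2}\Big).
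\end{equation}
\end{theorem}

For example, if the masses are uniform on $[1,1+N^{-A}]$, with any fixed $A\ge0$, then $D_N(\varphi)\to0$ in probability as long as $MT=o(N/\log N)$. In this range the right-hand side of \eqref{est:exp} is summable in $N$. By Fubini's theorem, the convergence then holds for almost every realization of the masses, with the initial states as the only source of randomness.

We turn to conservative systems. Suppose that $\cX$ carries a $\sigma$-finite measure $\lambda$ and that
\begin{equation}\label{hyp:cons}
f^0\ll\lambda,\qquad\text{each }\Phi_t(\cdot,u)\text{ is a bijection that preserves }\lambda .
\end{equation}
We identify $f^0$ with its density, and we denote by $f_{1,N}(t)$ the law of $z_1(t)$.

\begin{corollary}[Casimir inequalities]\label{cor:1}
Under the assumptions of Theorem \ref{th:1} and \eqref{hyp:cons}, for all $t\ge1$, all $a\ge0$ and all Borel sets $B$ with $\lambda(B)<\infty$,
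\begin{equation}\label{est:Casimir}
f_{1,N}(t)(B)-a\lambda(B)\le\int_\cX(f^0-a)_+\,\dD\lambda+C\Big(\frac{Mt}N\Big)^\gamma .
\end{equation}
\end{corollary}

If $f_{1,N}(t)$ has a density, the supremum over $B$ of the left-hand side is the Casimir functional $\int(f_{1,N}(t)-a)_+\,\dD\lambda$. In particular, for $t=o(N/M)$, only a vanishing amount of mass lies above the initial maximum of the phase-space density.

The next consequence concerns quasi-stationary states. Let $\cX=\T^d\times\R^d$, let $\lambda$ be Lebesgue measure, and consider the energy
\[
\cH(\mu)=\int H_0\,\dD\mu+\frac12\iint V(x-x')\,\mu(\dD x\,\dD v)\,\mu(\dD x'\,\dD v').
\]
Here $H_0$ is continuous and tends to $+\infty$ as $|v|\to\infty$, and $V$ is continuous and even with $\widehat V\ge0$. We assume that $f^0$, with spatial density $\rho^0$, is a steady state of the form
\begin{equation}\label{hyp:steady}
f^0=\Theta(e),\qquad e=H_0+V\star\rho^0,
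\end{equation}
where $\Theta:\R\to\R_+$ is nonincreasing, $L$-Lipschitz, and vanishes on $[e_0,\infty)$. We set $\mu_N(t)=N^{-1}\sum_jm_j\delta_{z_j(t)}$.

\begin{corollary}[Quasi-stationary states]\label{cor:2}
Under the assumptions of Corollary \ref{cor:1} and \eqref{hyp:steady}, suppose that the masses are positive with mean $1$. Then, for all $t\ge1$,
\begin{equation}\label{est:QSS}
\E\,\|f_t^u-f^0\|_{L^2}^2\le2L\,\E\big[\cH(\mu_N(t))-\cH(\mu_N(0))\big]+C\Big(\frac{Mt}N\Big)^\gamma,
\end{equation}
where $C$ depends only on $\nu$, $\gamma$, $H_0$, $V$, $L$ and $e_0$.
\end{corollary}

Together with \eqref{est:LLN}, this shows that for $t=o(N/M)$ the system can leave the steady state only through a drift of its energy.

\begin{remark}
The drift is small for accurate integrators. Take $H_0=\sqrt{1+|v|^2}+W(x)$ with $W$ smooth, a trigonometric polynomial $V$ and bounded masses. The kinetic and potential vector fields of the $N$-particle system, and all their derivatives, are bounded in the supremum norm uniformly in $N$. The function $\cH(\mu_N)$ is uniformly Lipschitz for the same norm. A kick--drift splitting method of order $q$ and step $h$ \cite{HLW} therefore changes the energy by $O(h^{q+1})$ per step, and each step consists of a fixed number of maps of the form \eqref{System}. With $h=N^{-1/(q+1)}$, the right-hand side of \eqref{est:QSS} tends to zero for physical times $o(N^{q/(q+1)})$.
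\end{remark}

Finally, we show that the time scale is optimal and that an assumption on the masses is needed.

\begin{proposition}\label{prop:counter}
There are systems \eqref{System} with $M=1$ that have the following properties.
\begin{enumerate}[(i)]
\item The first system satisfies \eqref{hyp:cons} with $f^0=\lambda$. For independent masses with any common law on $[1,2]$, and all $T\ge2^{16}N$,
\[
\TV\big(f_{1,N}(T),f^0\big)\ge\frac1{100}.
\]
\item In the second system, the maps $\Phi$ and $g$ do not depend on $t$ or $N$, and are smooth with bounded derivatives. There is a smooth function $\varphi$ of the final state, with $|\varphi|\le1$, such that the following holds. For every $N=2^l\ge16$ there are a law $f^0$, depending on $N$, and a time $T\le10\sqrt N$ for which the system with $m_1=\dots=m_N=1$ satisfies
\[
\E\,|D_N(\varphi)|\ge1 .
\]
\end{enumerate}
\end{proposition}

In (i) we have $f^u_T=f^0$ for every $u$. Hence both \eqref{CondChaos} and the Casimir inequality with $a=1$ fail by a fixed amount at a time of order $N$. In (ii), Theorem \ref{th:2} shows that a random perturbation of the masses of size $N^{-A}$ removes the discrepancy.

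\section{Conditional propagation of chaos}\label{sec:3}

Put $r=MT$, and list the components of the field history in chronological order as $u=(u_1,\dots,u_r)$. We write $u_{<s}=(u_1,\dots,u_{s-1})$. Since $z_j(t)=\Psi^u_t(z_j^0)$ involves only the field before time $t$, there are Borel functions $G_s:\cX\times\R^{s-1}\to\R$ such that
\begin{equation}\label{causal}
u_s=\sum_{j=1}^N m_j\,G_s\big(z_j^0;u_{<s}\big),\qquad 1\le s\le r .
\end{equation}
The factor $1/N$ is included in $G_s$. Relation \eqref{causal} is the only property of the dynamics that we use. The history $u$ is a complicated function of the masses. However, once $Z$ is fixed, the masses that produce a \emph{given} history form an affine subspace of codimension at most $r$.

We formalize this structure as follows. Let $H$ be a Euclidean space, with its Lebesgue measure. A \emph{causal scheme} on $H$ consists of Borel maps $y_s:\R^{s-1}\to H$ and $a_s:\R^{s-1}\to\R$ for $1\le s\le r$, called its vectors and its offsets. Its output $U:H\to\R^r$ is defined recursively by
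\[
U_s(m)=\big\langle y_s(U_{<s}(m)),m\big\rangle+a_s(U_{<s}(m)).
\]

\begin{lemma}\label{lem:shift}
Let $U$ and $U'$ be the outputs of two causal schemes with the same vectors $y_s$ and with offsets $a_s$ and $a_s'$. Let $\cA\subset\R^r$ be a Borel set, and let $\delta:\cA\to H$ be a Borel map such that
\begin{equation}\label{compensate}
\big\langle y_s(u_{<s}),\delta(u)\big\rangle=a_s(u_{<s})-a'_s(u_{<s}),\qquad u\in\cA,\quad1\le s\le r .
\end{equation}
Then, for every Borel function $\Gamma\ge0$ on $\cA\times H$,
\begin{equation}\label{change}
\int_{\{U\in\cA\}}\Gamma\big(U(m),\,m+\delta(U(m))\big)\,\dD m=\int_{\{U'\in\cA\}}\Gamma\big(U'(m),m\big)\,\dD m .
\end{equation}
\end{lemma}

The shift $\delta$ may depend on the entire history, and no Jacobian appears. The proof is given in Appendix \ref{app:A}. The lemma is a version, for Lebesgue measure, of a known fact about Gaussian vectors: conditioning on adaptively chosen linear measurements amounts to conditioning on fixed ones. This fact is used in information-based complexity \cite{WW} and in Bolthausen's conditioning technique \cite{Bol}.

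We start with Theorem \ref{th:2}, whose proof is shorter.

\subsection{Proof of Theorem \ref{th:2}: masses with bounded densities}

We transfer all the mass to at most $r$ particles without changing the field. The other particles then become test particles, to which Hoeffding's inequality applies. This resembles a sample compression scheme \cite{FW}. The $r$ particles are selected by maximizing a volume, as in Auerbach's lemma.

\begin{proof}[Proof of Theorem \ref{th:2}]
For $Z\in\cX^N$ and $u\in\R^r$, define
\[
Y_j=\big(G_s(z_j^0;u_{<s})\big)_{s\le r}\in\R^r,\qquad \xi_j(u)=\varphi\big(\Psi^u(z_j^0)\big)-\int\varphi\,\dD F^u .
\]
Among the sets $B\subset\{1,\dots,N\}$ such that $(Y_i)_{i\in B}$ is a basis of the span of $Y_1,\dots,Y_N$, choose one with the largest Gram determinant, breaking ties in a fixed order. This set $B(Z,u)$ is a Borel function of $(Z,u)$ and has at most $r$ elements. By Cramer's rule and maximality,
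\begin{equation}\label{spanner}
Y_j=\sum_{i\in B(Z,u)}c_{ji}(Z,u)\,Y_i,\qquad |c_{ji}|\le1 .
\end{equation}
Since $|m_j\xi_j|\le2b$, the event in \eqref{est:exp} is contained in the union, over the sets $B$ with $|B|\le r$, of the events
\[
\Omega_B=\Big\{B(Z,u)=B,\ \Big|\sum_{j\notin B}m_j\xi_j(u)\Big|\ge N\eta\Big\}.
\]

Fix $B$, and condition on $Z$ and $(m_j)_{j\notin B}$. By \eqref{causal}, $u=U((m_i)_{i\in B})$, where $U$ is the output of the causal scheme on $\R^B$ given by
\[
y_s=\big(G_s(z_i^0;\cdot)\big)_{i\in B},\qquad a_s=\sum_{j\notin B}m_j\,G_s(z_j^0;\cdot).
\]
Let $U'$ be the output of the scheme with the same vectors and zero offsets. On the set $\cA=\{u:B(Z,u)=B\}$, put
\[
\delta_i(u)=\sum_{j\notin B}c_{ji}(Z,u)\,m_j,\qquad i\in B .
\]
Then \eqref{compensate} follows from \eqref{spanner}. Moreover, $m+\delta(u)\in[-Nb,Nb]^B$ whenever $m\in[-b,b]^B$. We bound the density of $(m_i)_{i\in B}$ by $\sigma^{-|B|}$ and apply Lemma \ref{lem:shift} to obtain
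\[
\Pb\big(\Omega_B\,\big|\,Z,(m_j)_{j\notin B}\big)\le\sigma^{-|B|}\int_{[-Nb,Nb]^B}\one\Big\{\Big|\sum_{j\notin B}m_j\,\xi_j\big(U'(m')\big)\Big|\ge N\eta\Big\}\,\dD m' .
\]

The map $U'$ depends only on $(z_i^0)_{i\in B}$. Fix these states, the vector $m'$ and the masses $(m_j)_{j\notin B}$. The terms of the last sum are then independent and centered, and each takes its values in an interval of length at most $2b$. Hoeffding's inequality and Fubini's theorem give
\[
\Pb(\Omega_B)\le2\Big(\frac{2Nb}\sigma\Big)^{|B|}\exp\Big(-\frac{N\eta^2}{2b^2}\Big).
\]
There are at most $N^l$ sets of cardinality $l$, and $\sum_{l\le r}x^l\le(1+x)^r$ for $x\ge0$. Summing over $B$ proves \eqref{est:exp}.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}: the sharp time scale}

To remove the logarithm, we spread the mass of a single particle over many others instead of concentrating all the mass on a few. The squared length of the required shift is of order $r/N$ on average. Since the shift depends on the masses, we have no direct control of its first-order effect on their density. We cancel this effect by shifting in two opposite directions, as in the proofs of the Mermin--Wagner theorem in \cite{Pfi,Ric}.

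\begin{lemma}\label{lem:two}
Let $m$ be a random vector of $H$ with density $p$. For $w\in\R$, let $U^w$ be the output of a causal scheme with vectors $y_s$ and offsets $a_s+wb_s$. Let $\cA\subset\R^r$ be a Borel set, and let $c:\cA\to H$ be a Borel map with $\langle y_s(u_{<s}),c(u)\rangle=b_s(u_{<s})$ for all $u\in\cA$ and all $s$. Then
\[
\TV\big(\cL(U^0(m)),\cL(U^w(m))\big)^2\le16\,(1-\E\rho),
\]
where $\rho=0$ if $U^0(m)\notin\cA$, and otherwise, with $c=c(U^0(m))$,
\[
\rho=\Big(\frac{p(m+wc)\,p(m-wc)}{p(m)^2}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Set $R_\pm=p(m\mp wc)/p(m)$ if $U^0(m)\in\cA$, and $R_\pm=0$ otherwise. Let $B\subset\R^r$ be a Borel set. Lemma \ref{lem:shift}, applied with $U=U^0$, $U'=U^{\pm w}$, $\delta=\mp wc$ and $\Gamma(u,m)=\one_B(u)p(m)$, gives
\[
\E\big[\one_B(U^0)\,R_\pm\big]\le\Pb\big(U^{\pm w}\in B\big).
\]
In particular $\E R_\pm\le1$. We also deduce that
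\[
\Pb(U^0\in B)-\Pb(U^w\in B)\le\E(1-R_+)_+\le2\,\Big(\E\big(1-\sqrt{R_+}\big)^2\Big)^{1/2}.
\]
Finally, the inequality between the arithmetic and geometric means yields
\[
\E\big(1-\sqrt{R_+}\big)^2+\E\big(1-\sqrt{R_-}\big)^2\le4-2\,\E\big(\sqrt{R_+}+\sqrt{R_-}\big)\le4\,(1-\E\rho).
\]
We conclude by taking the supremum over $B$.
\end{proof}

The law $\nu$ need not have a smooth density, so we only shift the masses that come from a smooth component of $\nu$. Define $\kappa\in(1,\infty]$ by $1-1/\kappa=2\gamma$. Appendix \ref{app:B} provides $\theta\in(0,1)$, a probability density $p_0$ on $\R$ and a function $\psi\ge0$ such that
\begin{equation}\label{ref:1}
\nu\ge\theta\,p_0(x)\,\dD x,\qquad \psi\in L^\kappa(p_0\,\dD x),
\end{equation}
and, for all $x$ with $p_0(x)>0$ and all $\delta\in\R$,
\begin{equation}\label{ref:2}
\Big(\frac{p_0(x+\delta)\,p_0(x-\delta)}{p_0(x)^2}\Big)^{1/4}\ge\big(1-\delta^2\psi(x)\big)_+ .
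\end{equation}

The following lemma is the main estimate of the paper.

\begin{lemma}\label{lem:one}
Consider \eqref{causal}, with arbitrary Borel functions $G_1,\dots,G_r$, for $n$ particles with independent and identically distributed initial states $Z$. Let $m_2,\dots,m_n$ be independent with law $\nu$ and independent of $Z$. Denote by $u^{(w)}$ the history obtained when $m_1=w$. Then, for all $w\in\R$,
\[
\TV\Big(\cL\big(Z,u^{(w)}\big),\cL\big(Z,u^{(0)}\big)\Big)\le C\,(1+|w|)\Big(\frac rn\Big)^\gamma,
\]
where $C$ depends only on $\nu$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $\nu=\theta p_0\,\dD x+(1-\theta)\nu'$, where $\nu'$ is a probability measure. We generate the masses by first putting each label $j\ge2$ in a set $J'$ with probability $\theta$, independently. We then draw $m_j$ from $p_0$ if $j\in J'$ and from $\nu'$ otherwise. Set $J=J'\cup\{1\}$. For $u\in\R^r$, let $P=P(Z,J,u)$ be the orthogonal projection of $\R^J$ onto the span of the vectors
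\begin{equation}\label{vectors}
\big(G_s(z_j^0;u_{<s})\big)_{j\in J},\qquad1\le s\le r .
\end{equation}
It is a Borel function of its arguments, and $\operatorname{tr}P\le r$. For $x$ with $p_0(x)>0$, we define
\[
\Lambda(x)=\E_x\Big[2P_{11}+4\sum_{j\in J}P_{j1}^2\,\psi(m_j)\Big].
\]
Here $\E_x$ refers to the system with $m_1=x$, and $P$ is evaluated at its history $u^{(x)}$.

\smallskip
\emph{Step 1: the cost of changing the first mass.} We claim that, for all $w\in\R$,
\begin{equation}\label{step1}
\TV\Big(\cL\big(Z,u^{(x)}\big),\cL\big(Z,u^{(x+w)}\big)\Big)^2\le16\,(1+w^2)\,\Lambda(x).
\end{equation}
Condition on $Z$, $J$ and $(m_j)_{j\notin J}$. The vector $m=(m_j)_{j\in J'}$ then has density $p=p_0^{\otimes J'}$. In the notation of Lemma \ref{lem:two}, we have $u^{(x+w)}=U^w(m)$ with
\[
y_s=\big(G_s(z_j^0;\cdot)\big)_{j\in J'},\qquad b_s=G_s(z_1^0;\cdot),\qquad a_s=x\,b_s+\sum_{j\notin J}m_j\,G_s(z_j^0;\cdot).
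\]
The column of $\mathrm{Id}-P$ with index $1$ is orthogonal to the vectors \eqref{vectors}. This reads
\[
(1-P_{11})\,b_s=\sum_{j\in J'}P_{j1}\,(y_s)_j,\qquad 1\le s\le r .
\]
Hence Lemma \ref{lem:two} applies with
\[
\cA=\{u:P_{11}\le1/2\},\qquad c_j(u)=\frac{P_{j1}}{1-P_{11}},\quad j\in J' .
\]
On $\cA$ we have $c_j^2\le4P_{j1}^2$. By \eqref{ref:2} and the inequality $\prod_j(1-\alpha_j)_+\ge1-\sum_j\alpha_j$, valid for $\alpha_j\ge0$,
\[
1-\rho\le\one_{\{P_{11}>1/2\}}+4w^2\sum_{j\in J'}P_{j1}^2\psi(m_j)\le(1+w^2)\Big(2P_{11}+4\sum_{j\in J}P_{j1}^2\psi(m_j)\Big).
\]
The conditioning variables include $Z$ and have the same law in both systems. Averaging over them and using Jensen's inequality, we obtain \eqref{step1}.

\smallskip
\emph{Step 2: the average cost.} Now draw $m_1$ from $p_0$, independently of all other variables. Given $J$, the pairs $(z_j^0,m_j)_{j\in J}$ are exchangeable. A permutation of these pairs leaves the history unchanged, by \eqref{causal}, and permutes the rows and columns of $P$ accordingly. Therefore
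\[
\E P_{11}=\E\,\frac{\operatorname{tr}P}{|J|}\le r\,\E\,\frac1{|J|}\le\frac r{\theta n},
\]
where we used that $|J|-1$ is binomial with parameters $n-1$ and $\theta$. The same symmetry and the identity $\sum_iP_{ji}^2=P_{jj}$ give
\begin{align*}
\E\sum_{j\in J}P_{j1}^2\,\psi(m_j)&=\E\,\frac1{|J|}\sum_{i,j\in J}P_{ji}^2\,\psi(m_j)\\
&=\E\,\frac1{|J|}\sum_{j\in J}P_{jj}\,\psi(m_j)=\E\big[P_{11}\psi(m_1)\big].
\end{align*}
Since $0\le P_{11}\le1$, H\"older's inequality bounds the last term by $\|\psi\|_{L^\kappa(p_0)}(\E P_{11})^{2\gamma}$. We also have $\E P_{11}\le(\E P_{11})^{2\gamma}$. Consequently,
\begin{equation}\label{step2}
\int_\R\Lambda(x)\,p_0(x)\,\dD x\le C_0\Big(\frac rn\Big)^{2\gamma},\qquad C_0=\big(2+4\|\psi\|_{L^\kappa(p_0)}\big)\,\theta^{-2\gamma}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Fix $R$, depending only on $p_0$, such that $\int_{-R}^Rp_0\ge1/2$. By \eqref{step2} and Markov's inequality, there is $x_*\in[-R,R]$ with $p_0(x_*)>0$ and $\Lambda(x_*)\le3C_0(r/n)^{2\gamma}$. We use \eqref{step1} at $x=x_*$ to compare $u^{(x_*)}$ with $u^{(w)}$ and with $u^{(0)}$. The triangle inequality completes the proof.
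\end{proof}

It remains to pass from the insensitivity of the field to one particle to the statistics of the particles. A similar passage from stability to generalization is standard in adaptive data analysis \cite{BNS}.

\begin{proof}[Proof of Theorem \ref{th:1}]
If $k>N/2$, then $k(r/N)^\gamma\ge1/2$ and \eqref{est:removal} is trivial. Let $j\le k\le N/2$, and put $u^{[0]}=u$. Neither $u^{[j-1]}$ nor $u^{[j]}$ depends on the first $j-1$ particles. We apply Lemma \ref{lem:one} to the remaining $n=N-j+1\ge N/2$ particles, with $w=m_j$, and integrate in $w$ against $\nu$. This gives
\[
\TV\Big(\cL\big(Z,u^{[j-1]}\big),\cL\big(Z,u^{[j]}\big)\Big)\le C\Big(\frac rN\Big)^\gamma .
\]
Summing over $j\le k$ proves \eqref{est:removal}.

The history $u^{[k]}$ is independent of $(z_1^0,\dots,z_k^0)$. By \eqref{est:removal}, the law of $(u,z_1^0,\dots,z_k^0)$ and the law $\cL(u)\otimes(f^0)^{\otimes k}$ are thus both within $Ck(r/N)^\gamma$ of $\cL(u^{[k]})\otimes(f^0)^{\otimes k}$. Taking their images under
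\[
(u,z_1,\dots,z_k)\longmapsto\big(u,\Psi^u(z_1),\dots,\Psi^u(z_k)\big)
\]
proves \eqref{est:chaos}.

To prove \eqref{est:LLN}, we regard $D_N(\varphi)$ as one more component of the history. Indeed, $u_{r+1}=D_N(\varphi)$ satisfies \eqref{causal} with
\[
G_{r+1}=\frac\xi N,\qquad \xi(z;u)=\varphi\big(\Psi^u(z)\big)-\int\varphi\,\dD F^u .
\]
By exchangeability,
\[
\E|D_N(\varphi)|=\E\big[m_1\,\xi(z_1^0;u)\operatorname{sgn}u_{r+1}\big]=\int_\R w\ \E_w\big[\xi(z_1^0;u)\operatorname{sgn}u_{r+1}\big]\,\nu(\dD w),
\]
where $\E_w$ refers to the system with $m_1=w$. For $w=0$ the inner expectation vanishes, because $z_1^0$ is then independent of $(u,u_{r+1})$ and $\int\xi(\cdot;u)\,\dD f^0=0$. Since $|\xi|\le2$, Lemma \ref{lem:one} with $r+1$ components bounds the inner expectation, in absolute value, by $C(1+|w|)((r+1)/N)^\gamma$. We conclude with the moment bound in \eqref{hyp:m1}.
\end{proof}

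\section{Casimir inequalities and quasi-stationary states}\label{sec:4}

Under \eqref{hyp:cons}, the density $f_t^u=f^0\circ(\Psi_t^u)^{-1}$ is a rearrangement of $f^0$ for every history $u$. Both corollaries follow by combining this fact with Theorem \ref{th:1}, used with $T=t$.

\begin{proof}[Proof of Corollary \ref{cor:1}]
For every $u$,
\[
f_t^u(B)-a\lambda(B)\le\int_\cX(f_t^u-a)_+\,\dD\lambda=\int_\cX(f^0-a)_+\,\dD\lambda .
\]
By \eqref{est:chaos} with $k=1$, we have $f_{1,N}(t)(B)\le\E f_t^u(B)+C(Mt/N)^\gamma$. These two bounds give \eqref{est:Casimir}.
\end{proof}

For Corollary \ref{cor:2} we use the energy--Casimir method \cite{HMRW}. We truncate the particle energy at $e_0$, so that only a bounded observable has to be compared between particles and test particles.

\begin{proof}[Proof of Corollary \ref{cor:2}]
Define
\[
\zeta=(e_0-e)_+,\qquad A(y)=\int_0^y\Theta(e_0-y')\,\dD y',\qquad Q(s)=\sup_{y\in\R}\big(sy-A(y)\big).
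\]
The function $\zeta$ is compactly supported, and it is bounded in terms of $H_0$, $V$ and $e_0$. The function $A$ is convex and nonnegative, $A'$ is $L$-Lipschitz, and $f^0=A'(\zeta)$. In particular $Q(0)=0$, and $Q(f^0)=\zeta f^0-A(\zeta)$ is integrable. Taking $y=\zeta+(s-f^0)/L$ in the definition of $Q$, we find
\[
Q(s)-Q(f^0)\ge\zeta\,(s-f^0)+\frac{(s-f^0)^2}{2L}.
\]
We substitute $s=f_t^u$ and integrate. The integral of the left-hand side vanishes, since $f_t^u$ is a rearrangement of $f^0$. Hence
\begin{equation}\label{bathtub}
\|f_t^u-f^0\|_{L^2}^2\le2L\int\zeta\,(f^0-f_t^u)\,\dD\lambda .
\end{equation}

By \eqref{est:LLN} and the bound $\E|N^{-1}\sum_jm_j-1|\le CN^{-1/2}$,
\[
\E\int\zeta f_t^u\,\dD\lambda\ge\E\int\zeta\,\dD\mu_N(t)-C\Big(\frac{Mt}N\Big)^\gamma .
\]
Next, $\zeta\ge e_0-e$, with equality wherever $f^0>0$. The measure $\mu_N(t)$ is positive and has expected total mass $1$. Therefore
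\[
\E\int\zeta\,\dD\big(f^0-\mu_N(t)\big)\le\E\int e\,\dD\big(\mu_N(t)-f^0\big)\le\E\,\cH(\mu_N(t))-\cH(f^0),
\]
where the last inequality uses $\widehat V\ge0$. Finally, \eqref{hyp:f0} gives $|\E\,\cH(\mu_N(0))-\cH(f^0)|\le C/N$. Inserting these estimates in the expectation of \eqref{bathtub} proves \eqref{est:QSS}.
\end{proof}

\section{Failure of conditional propagation of chaos}\label{sec:5}

This section proves Proposition \ref{prop:counter}.

\subsection{Failure at times of order \texorpdfstring{$N$}{N}}

The first example feeds the sampling fluctuation of the field back to the particles, as in stochastic cooling \cite{vdM}. Let $\cX=\{-1,1\}^\N$, with coordinates $(z^{(t)})_{t\ge0}$, and let $f^0=\lambda$ be the uniform product measure. Put $g_t(z)=z^{(t)}$. Let $\Phi_t(\cdot,u)$ multiply the coordinate $z^{(t)}$ by $S(u)$, where $S(u)=1$ for $u\ge0$ and $S(u)=-1$ for $u<0$. These maps satisfy \eqref{hyp:cons}.

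Condition on the masses. For each $j$, the coordinates of $z_j(T)$ with index $t<T$ are independent, with mean
\[
\beta_j=\E\Big[\epsilon_j\,S\Big(\sum_im_i\epsilon_i\Big)\Big],
\]
where the $\epsilon_i$ are independent symmetric signs. We have $\beta_j\ge0$ by monotonicity, and $\sum_j\beta_j^2\le1$ by Bessel's inequality. Since $1\le m_j\le2$, Khintchine's inequality gives
\[
\sum_j\beta_j\ge\frac12\sum_jm_j\beta_j=\frac12\,\E\Big|\sum_im_i\epsilon_i\Big|\ge\frac12\sqrt{\frac N3}\ge\frac{\sqrt N}4 .
\]
The labels with $\beta_j\ge1/(8\sqrt N)$ thus contribute at least $\sqrt N/8$ to $\sum_j\beta_j$. By the Cauchy--Schwarz inequality, there are at least $N/64$ of them.

Consider the set
\[
B=\Big\{z:\ \sum_{t<T}z^{(t)}\ge\frac T{16\sqrt N}\Big\}.
\]
For $T\ge2^{16}N$, Chebyshev's inequality gives $f^0(B)\le256N/T\le1/256$. It also shows that each of the labels above satisfies $z_j(T)\in B$ with conditional probability at least $255/256$. By exchangeability,
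\[
f_{1,N}(T)(B)-f^0(B)\ge\frac1{64}\cdot\frac{255}{256}-\frac1{256}\ge\frac1{100},
\]
which proves (i).

\subsection{Failure at times of order \texorpdfstring{$\sqrt N$}{sqrt N} for equal masses}

With equal masses, a particle can write one binary digit of the field and read it back later. In $n$ steps, about $n^2$ digits are available.

Let $\chi,\omega:\R\to[0,1]$ be smooth functions such that $\chi(0)=1$, $\chi=0$ outside $(-1,1)$, $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. On $\cX=\R^2\times[0,1]\times[-1,1]$, with $z=(\tau,\ell,y,c)$, define
\[
g(z)=\chi(\tau)\,y,\qquad \Phi(z,u)=(\tau-1,\ell,y,c'),
\]
where, with $\alpha=\omega(-\tau)\,\omega(\ell+\tau+1)$,
\[
c'=\chi(\tau)\cos(2\pi u)+\big(1-\chi(\tau)\big)\big[\alpha\,(2c^2-1)+(1-\alpha)\,c\big].
\]
All derivatives of these maps are bounded, and $c'\in[-1,1]$. Suppose that $\tau$ and $\ell$ are initially positive integers. The particle then contributes to the field only at time $\tau$. At that step $c$ is set to $\cos(2\pi u(\tau))$, and the next $\ell$ steps each double the angle. From time $\tau+\ell+1$ on, we have $c=\cos(2\pi\,2^\ell u(\tau))$.

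Let $N=2^l\ge16$, $n=\lceil4\sqrt N\rceil$ and $T=2n+l$, so that $T\le10\sqrt N$. Let $f^0$ be the law of $(\tau,\,k+l-1,\,2^{-k},\,0)$, where $\tau$ and $k$ are independent and uniform on $\{1,\dots,n\}$. With unit masses,
\[
u(t)=2^{-l}\sum_{j:\,\tau_j=t}2^{-k_j}.
\]
A particle or a test particle with parameters $(\tau,k)$ therefore satisfies, at time $T$,
\[
c=\cos\big(\pi\,\Sigma(\tau,k)\big),\qquad \Sigma(\tau,k)=\sum_{j:\,\tau_j=\tau,\ k_j\ge k}2^{k-k_j}.
\]
Indeed, the labels with $k_j<k$ add a multiple of $2\pi$ to the angle.

For a test particle, $\E\Sigma(\tau,k)\le2N/n^2\le1/8$. For particle $i$, its own term equals $1$, so that $\Sigma(\tau_i,k_i)=1+\Sigma'$ with $\Sigma'\ge0$ and $\E\Sigma'\le1/8$. Let $\varphi$ be the coordinate $c$ of the final state. We obtain
\[
\E\int\varphi\,\dD F^u\ge1-\frac\pi8,\qquad \E\,\varphi\big(z_i[0,T]\big)\le-1+\frac\pi8 .
\]
Hence $\E|D_N(\varphi)|\ge2-\pi/4\ge1$, which proves (ii). \qed

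\appendix

\section{Change of variables for causal schemes: proof of Lemma \ref{lem:shift}}\label{app:A}

We argue by induction on $r$, for all Euclidean spaces at once. Lebesgue measure on the space $\{0\}$ is the unit mass. We may assume that $\cA$ is not empty. For $r=0$ the shift $\delta$ is a constant vector, and \eqref{change} expresses the translation invariance of Lebesgue measure.

Let $r\ge1$. The quantities $y_1$, $a_1$ and $a_1'$ are constants. If $y_1=0$, then \eqref{compensate} gives $a_1=a_1'$, so that $U_1=U_1'=a_1$ identically. We freeze $u_1=a_1$ and apply the induction hypothesis to the other components.

If $y_1\ne0$, set $\mathbf e=y_1/|y_1|$, and let $\Pi$ be the orthogonal projection onto $\mathbf e^\perp$. For $u_1\in\R$, define
\[
\alpha=\frac{u_1-a_1}{|y_1|},\qquad \alpha'=\frac{u_1-a_1'}{|y_1|}.
\]
Then $\{U_1=u_1\}=\alpha\mathbf e+\mathbf e^\perp$ and $\{U_1'=u_1\}=\alpha'\mathbf e+\mathbf e^\perp$. By Fubini's theorem, each side of \eqref{change} is the integral, against $\dD u_1/|y_1|$, of the integral over the corresponding hyperplane. It suffices to show that these two hyperplane integrals agree for each $u_1$.

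Freeze $u_1$. As functions of $m^\perp\in\mathbf e^\perp$, the components with $s\ge2$ of $U(\alpha\mathbf e+m^\perp)$ and of $U'(\alpha'\mathbf e+m^\perp)$ are the outputs of two causal schemes on $\mathbf e^\perp$. These schemes have the same vectors $\Pi y_s$, and their offsets are
\[
\tilde a_s=a_s+\alpha\langle y_s,\mathbf e\rangle,\qquad \tilde a_s'=a_s'+\alpha'\langle y_s,\mathbf e\rangle .
\]
Relation \eqref{compensate} with $s=1$ shows that $\langle\delta(u),\mathbf e\rangle=\alpha'-\alpha$ on $\cA$. For $s\ge2$, it then gives
\[
\langle\Pi y_s,\Pi\delta\rangle=a_s-a_s'-(\alpha'-\alpha)\langle y_s,\mathbf e\rangle=\tilde a_s-\tilde a_s' .
\]
Moreover,
\[
\alpha\mathbf e+m^\perp+\delta(u)=\alpha'\mathbf e+m^\perp+\Pi\delta(u).
\]
We can thus apply the induction hypothesis on $\mathbf e^\perp$ to the section of $\cA$ at $u_1$, the shift $\Pi\delta$, and the function
\[
(u_2,\dots,u_r,m^\perp)\longmapsto\Gamma\big(u,\alpha'\mathbf e+m^\perp\big).
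\]
It states that the two hyperplane integrals are equal. \qed

\section{Reference densities}\label{app:B}

We construct $\theta$, $p_0$ and $\psi$ satisfying \eqref{ref:1} and \eqref{ref:2}.

Suppose first that $\gamma<1/2$, so that $\kappa<\infty$. Write $I=(x_-,x_+)$ for the interval in \eqref{hyp:m1}, and let $q=\max(4,2\kappa)$. For $x\in I$, set
\[
p_0(x)=c_q\,(x-x_-)^q(x_+-x)^q,\qquad \psi(x)=\frac q4\Big(\frac1{(x-x_-)^2}+\frac1{(x_+-x)^2}\Big),
\]
and extend both functions by $0$ outside $I$. The constant $c_q$ normalizes $p_0$. Since $p_0$ is bounded, $\nu\ge\theta p_0\,\dD x$ for $\theta$ small enough. Since $q\ge2\kappa$, the function $\psi^\kappa p_0$ is bounded. This proves \eqref{ref:1}.

Inequality \eqref{ref:2} is trivial if $\delta^2\psi(x)\ge1$. Otherwise $x\pm\delta\in I$, and its left-hand side equals
\[
\Big(1-\frac{\delta^2}{(x-x_-)^2}\Big)^{q/4}\Big(1-\frac{\delta^2}{(x_+-x)^2}\Big)^{q/4}.
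\]
By Bernoulli's inequality, this is at least $1-\delta^2\psi(x)$.

Suppose now that $\nu$ dominates a positive multiple of a Gaussian law with variance $s^2>0$, and let $p_0$ be the density of this law. The left-hand side of \eqref{ref:2} equals $\exp(-\delta^2/(4s^2))$. We may therefore take $\psi=1/(4s^2)$ and $\kappa=\infty$, which corresponds to $\gamma=1/2$.

\end{document}
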